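\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\te}{\tilde{e}}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\End}{End}
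\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Bezrukavnikov's conjecture on combinatorial wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\la$ be a partition of $n$. The representation theory of rational Cherednik algebras leads one
to carry $\la$ along the Farey sequence of order $n$, applying at each fraction $a/b$ a transformation
built from the Mullineux involution modulo $b$. Bezrukavnikov conjectured that the sizes of the
irregular parts met on the way are given by an elementary procedure in which the Mullineux involution
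does not occur. Dimakis and Yue have settled the case of the one-row partition.
We prove the conjecture for all partitions. More precisely, we construct bijections which intertwine
the two procedures, and we determine the irregular parts themselves.
\end{abstract}

\section{Introduction}

Tensoring with the sign character permutes the irreducible complex representations of the symmetric
group $\fS_n$. On partitions, this permutation is just conjugation, $\la\mapsto\la'$.
In characteristic $b$, or for the Hecke algebra at a primitive $b$-th root of unity, the corresponding
permutation is the involution $M_b$ of the $b$-regular partitions found by Mullineux
\cite{Mullineux1979}, see \cite{Kleshchev1996}, \cite{FordKleshchev1997} and \cite{Brundan1998}.
It is computed by recursive algorithms which depend heavily on $b$. One therefore does not expect
much structure in a composition of Mullineux involutions for different values of $b$.

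Such compositions do arise, however, for the rational Cherednik algebra of $\fS_n$.
Any partition $\la$ consists of a $b$-regular partition $\mu$ together with $b$ copies of a partition
$\nu$, its irregular part. For a parameter with denominator $b$, the size of $\nu$ determines the
support of the simple module labelled by $\la$ in category $\cO$, by a theorem of Wilcox
\cite{Wilcox2017}. Losev showed in \cite{Losev2021} that the wall-crossing functor acts on labels by
a bijection $W_b$, which replaces $\mu$ by $M_b(\mu)$ and $\nu$ by $\nu'$, and then conjugates the
result. Motivated by Cherednik algebras in large positive characteristic, Bezrukavnikov proposed to
compose the maps $W_b$ as $a/b$ runs through the Farey sequence of order $n$. He compared them with
the much simpler maps $\tW_b$, which write the parts divisible by $b$ as $b\nu$, replace them by
$b\nu'$, and leave the other parts alone. His conjecture, recorded in the appendix of
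\cite{DimakisYue2019}, says that the first process started at $\la$ and the second one started at
$\la'$ produce partitions $\nu$ of the same size at every fraction.

In \cite{DimakisYue2019}, Dimakis and Yue computed the trajectory of the one-row partition $(n)$,
and showed that it is the only one which is regular at every step.
Dobrovolska gave another description of this trajectory in \cite{Dobrovolska}.
The link between a single Mullineux involution and generalised regularisation maps, on which
\cite{DimakisYue2019} relies, was pursued by Wang and Yue \cite{WangYue2020} and by Fayers
\cite{Fayers2022}. As far as we know, the conjecture itself has remained open.

We approach it through the following question: is there a way of relabelling the partitions, between
any two consecutive Farey fractions, which turns $W_b$ into $\tW_b$? The answer is positive, and
gives more than was conjectured (see Theorems \ref{intertwining} and \ref{main}):
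\begin{itemize}
\item The two processes are intertwined by a family of bijections, each of which is defined directly,
with no reference to the Mullineux involution.
\item At every fraction, the two partitions $\nu$ are equal. In particular, Bezrukavnikov's
conjecture holds.
\item At the end of the Farey sequence, the two processes arrive at the same partition.
\end{itemize}

We compare labellings across a wall, as in Gerber's work \cite{Gerber2014} on canonical basic sets for Ariki-Koike
algebras. There, a simple module is labelled by the multipartition at which a generalised
$\mathbf{a}$-function is minimal, and this function depends on a parameter. On certain hyperplanes the
minimum may fail to be unique. Gerber studies this by pushing the parameter slightly to either side
of the hyperplane and comparing the two labellings, whose disagreement is an obstruction to the
existence of a canonical basic set. We attach to each partition $\rho$ a height function on partitions,
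depending on a real slope $s$, and perturb $s$ in the same way. The disagreement between the two sides
of $s=a/b$ turns out to be the Mullineux involution $M_b$.

Our height functions are defined by means of Puiseux series, or equivalently of arcs in the Hilbert
scheme of points in the plane. The idea of matching a geometric label with the ramification type of a
generic arc is borrowed from the Kazhdan--Lusztig map \cite{KazhdanLusztig1988} and from the motivic
McKay correspondence \cite{DenefLoeser2002}.

\medskip

Here is the plan of the article. Section \ref{preliminaries} fixes the notation, states the conjecture
and collects what we need about the Hilbert scheme. Section \ref{geometric} gives an account of the
geometric description of the Mullineux involution, which is essentially known.
In Section \ref{heights}, we introduce the height functions and study their perturbation at a
rational slope $a/b$. Section \ref{classregular} treats the partitions $\rho$ with no part divisible
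by $b$, by a symplectic argument. Section \ref{arbitrary} deals with arbitrary $\rho$, and ends with the
main theorems and some consequences.

\medskip

\textbf{MSC:} 05E10, 05A17, 14C05, 20C08.

\section{Preliminaries}\label{preliminaries}

\subsection{General notation}

We denote by $\Pi(n)$ the set of partitions of $n$. A partition $\la$ is identified with its set of
\textit{nodes} $(r,c)$, where $r\geq1$ is the row and $1\leq c\leq\la_r$ is the column.
The conjugate of $\la$ is $\la'$, the dominance order is $\unrhd$, and
$$\cont(\la)=\sum_{(r,c)\in\la}(c-r).$$
Moving a node to a higher row increases this sum, so that
\begin{equation}\label{content}
\la\rhd\kappa\quad\Longrightarrow\quad\cont(\la)>\cont(\kappa).
\end{equation}

We write $\la\cup\kappa$ for the partition whose parts are those of $\la$ together with those of
$\kappa$. Let $b\geq1$. The partition $\nu^{[b]}$ is obtained by repeating each part of $\nu$ exactly $b$
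times, and $b\nu$ by multiplying each part by $b$. A partition is \textit{$b$-regular} if no non-zero
part occurs $b$ times or more, and \textit{$b$-class regular} if no non-zero part is divisible by $b$.
For $b=1$, only $\emptyset$ has either property. Any partitions $\la$ and $\rho$ can be written
uniquely as
\begin{equation}\label{decomp}
\la=\mu\cup\nu^{[b]}\ \text{ with $\mu$ $b$-regular},\qquad
\rho=\si\cup b\pi\ \text{ with $\si$ $b$-class regular}.
\end{equation}
We set $\irr_b(\la)=\nu$ and $\dv_b(\rho)=\pi$.

\subsection{The Mullineux involution}\label{mullineux}

Let $b\geq2$ and $i\in\Z/b\Z$. An \textit{$i$-node} is a node $(r,c)$ whose \textit{residue}
$c-r \bmod b$ equals $i$. Let $\mu$ be $b$-regular. Read its addable and removable $i$-nodes from top
to bottom as a word in the letters $A$ and $R$, and cancel the factors $AR$ for as long as possible.
The removable nodes which survive are called \textit{normal}. We denote their number by $N_i(\mu)$.
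If $N_i(\mu)>0$, removing the lowest of them gives a $b$-regular partition $\te_i\mu$.
The operator $\te_i$ is injective where it is defined, and $\te_i^{\,N_i(\mu)}\mu$ is obtained by
removing all the normal $i$-nodes of $\mu$. We use the following standard description of $M_b$.

\begin{thm}[\cite{Kleshchev1996}, \cite{FordKleshchev1997}, \cite{Brundan1998}]\label{kleshchev}
The Mullineux involution $M_b$ is the unique size-preserving permutation of the set of $b$-regular
partitions such that, for all $\mu$ and $i$, we have $N_{-i}(M_b(\mu))=N_i(\mu)$, and
$M_b(\te_i\mu)=\te_{-i}M_b(\mu)$ if this number is positive.
\end{thm}

If $b>|\mu|$, no removable node of $\mu$ shares its residue with another addable or removable node.
Hence, by induction,
\begin{equation}\label{largeb}
M_b(\mu)=\mu'\qquad\text{whenever } b>|\mu|.
\end{equation}
We also agree that $M_1(\emptyset)=\emptyset$.

\subsection{Combinatorial wall-crossing}\label{wallcrossing}

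\begin{defi}
With the notation of \eqref{decomp}, define two permutations $W_b$ and $\tW_b$ of $\Pi(n)$ by
$$W_b\big(\mu\cup\nu^{[b]}\big)=\Big(M_b(\mu)\cup(\nu')^{[b]}\Big)'
\qquad\text{and}\qquad \tW_b(\si\cup b\pi)=\si\cup b(\pi').$$
\end{defi}

Fix $n\geq1$. Fractions are always written in lowest terms, with a positive denominator.
A \textit{wall} is a rational number whose denominator is at most $n$, and a \textit{chamber} is a
connected component of the complement of the walls in $\R$. The walls in $[0,1]$ form the Farey
sequence $0=s_0<s_1<\dots<s_p=1$. Let $b_k$ be the denominator of $s_k$, and let
$\cC_k=(s_{k-1},s_k)$ for $1\leq k\leq p$.

Given $\la\in\Pi(n)$, we attach two partitions $\la^{(k)}$ and $\rho^{(k)}$ to the chamber $\cC_k$ by
$$\la^{(1)}=\la,\quad \la^{(k+1)}=W_{b_k}(\la^{(k)}),\qquad\qquad
\rho^{(1)}=\la',\quad \rho^{(k+1)}=\tW_{b_k}(\rho^{(k)}).$$
In this notation, the problem reads as follows.

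\begin{conj}[Bezrukavnikov, see {\cite[Appendix]{DimakisYue2019}}]\label{conjecture}
For all $\la\in\Pi(n)$ and all $1\leq k\leq p$,
$$|\irr_{b_k}(\la^{(k)})|=|\dv_{b_k}(\rho^{(k)})|.$$
\end{conj}

\begin{exa}
Take $n=4$ and $\la=(2^2)$. The two processes run as follows.
$$\begin{array}{c|cccccc}
s_k & 1/4 & 1/3 & 1/2 & 2/3 & 3/4 & 1\\ \hline
\la^{(k)} & (2^2) & (2^2) & (1^4) & (2^2) & (1^4) & (4)\\
\rho^{(k)} & (2^2) & (2^2) & (2^2) & (4) & (4) & (4)\\ \hline
\irr_{b_k}(\la^{(k)})=\dv_{b_k}(\rho^{(k)}) & \emptyset & \emptyset & (1^2) & \emptyset & (1) & (4)
\end{array}$$
\end{exa}

\subsection{The Hilbert scheme}\label{hilbert}

Let $\sH_n$ be the Hilbert scheme of ideals $I\subset\C[x,y]$ such that $A_I=\C[x,y]/I$ has dimension
$n$. The \textit{monomials of} $\la\in\Pi(n)$ are the $x^{c-1}y^{r-1}$ for $(r,c)\in\la$.
Let $U_\la$ be the set of $I\in\sH_n$ such that these monomials form a basis of $A_I$, and put
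$$\sS(I)=\{\la\in\Pi(n)\mid I\in U_\la\}.$$
The ideal spanned by all the other monomials is denoted by $I_\la$.

For $b\geq2$, grade $\C[x,y]$ by $\Z/b\Z$, with $\deg x=1$ and $\deg y=-1$. The degree of the monomial
of a node is then its residue. The graded ideals are the fixed points of the group $\Gamma$ of $b$-th
roots of unity, acting by $x\mapsto\ze x$, $y\mapsto\ze^{-1}y$. For $\bv=(v_i)_{i\in\Z/b\Z}$, let
$\sH(\bv)$ be the variety of graded ideals with $\dim(A_I)_i=v_i$ for all $i$, and set
$$d(\bv)=v_0+\sum_{i\in\Z/b\Z}(v_iv_{i+1}-v_i^2).$$

We need the following classical facts. For the first one, see \cite[Section 2]{Haiman1998}.
The second is due to Fogarty and Beauville, see \cite[Chapter 1]{Nakajima1999}.
The third is the dimension formula for the quiver varieties of the cyclic quiver, see
\cite{Nakajima1994} and \cite[Chapter 4]{Nakajima1999}.

\begin{thm}\label{facts}\leavevmode
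\begin{enumerate}
\item The sets $U_\la$, $\la\in\Pi(n)$, form an affine open cover of $\sH_n$.
\item The variety $\sH_n$ is smooth. It carries an algebraic symplectic form $\omega$, given by
$\sum_j dx_j\wedge dy_j$ on the dense open set of ideals of $n$ distinct points $(x_j,y_j)$.
\item If $\sH(\bv)$ is not empty, it is smooth of pure dimension $2d(\bv)$.
\end{enumerate}
\end{thm}

In particular, $\sS(I)$ is never empty. Since $\omega$ is $\Gamma$-invariant, it restricts to a
symplectic form on $T_I\sH(\bv)=(T_I\sH_n)^\Gamma$.

If $x$ (resp. $y$) acts nilpotently on $A_I$, we write $J_x(I)$ (resp. $J_y(I)$) for the partition
formed by the sizes of its Jordan blocks. These Jordan types are the extreme elements of $\sS(I)$, in
the following sense.

\begin{lem}\label{extremal}
Let $I\in\sH_n$.
\begin{enumerate}
\item If $x$ is nilpotent on $A_I$, then $J_x(I)$ is the greatest element of $\sS(I)$ for the
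dominance order.
\item If $y$ is nilpotent on $A_I$, then $J_y(I)'$ is the least element of $\sS(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=A_I$ and $\la=J_x(I)$. The $\C[y]$-module $x^{c-1}A/x^cA$ has dimension $\la'_c$ and is generated
by $x^{c-1}$. Hence
\begin{equation}\label{layers}
x^{c-1}y^{r-1}\ \ (1\leq r\leq\la'_c)\quad\text{is a basis of }x^{c-1}A/x^cA,
\end{equation}
and $\la\in\sS(I)$. If $\kappa\in\sS(I)$, the monomials of the nodes of $\kappa$ in the columns
$j\geq c$ are linearly independent elements of $x^{c-1}A$. Thus
$\sum_{j\geq c}\kappa'_j\leq\sum_{j\geq c}\la'_j$ for all $c$, which means that $\la\unrhd\kappa$.
The second assertion follows by exchanging $x$ and $y$.
\end{proof}

\section{The Mullineux involution via graded ideals}\label{geometric}

In this section, $b\geq2$. Let $\sL(\bv)$ be the closed subset of $\sH(\bv)$ where both $x$ and $y$ are
nilpotent. We show that $M_b$ exchanges $J_x$ and $J_y$ on the components of $\sL(\bv)$ of dimension
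$d(\bv)$. In substance, this goes back to Lusztig \cite[Section 15]{Lusztig1991}, Kashiwara and Saito
\cite{KashiwaraSaito1997}, and Leclerc, Thibon and Vasserot \cite{LTV1999}; see also Sam and Tingley
\cite{SamTingley2014}. We adapt their arguments to prove the exact statement we need.

\subsection{Components and regular partitions}

For a partition $\mu$, let $\sL_\mu$ be the locally closed set of graded ideals $I$ such that $x$ and $y$
are nilpotent on $A_I$ and $J_x(I)=\mu$. It contains $I_\mu$. Let $V=A_{I_\mu}$, regarded as a graded
$\C[x]$-module. It is the direct sum of one cyclic module for each row $r$ of $\mu$, of length $\mu_r$
and generated in degree $1-r$. Let $\bv$ be its graded dimension, and let $\End_j$ be the space of its
$\C[x]$-endomorphisms of degree $j$.

A finite-dimensional graded $\C[x]$-module $A$ on which $x$ is nilpotent is a direct sum of graded cyclic
modules. It is therefore determined by the graded dimensions of the $x^{c-1}A/x^cA$.
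By \eqref{layers}, we have $A_I\cong V$ for all $I\in\sL_\mu$, and in particular
$\sL_\mu\subset\sL(\bv)$. Set
$$\sN_\mu=\{(y,u)\in\End_{-1}\times V_0\mid y\text{ is nilpotent and }\C[x,y]u=V\}.$$
Taking the annihilator of $u$ gives a surjective morphism $\sN_\mu\to\sL_\mu$, whose fibres are free
orbits of the group of units of $\End_0$.

\begin{lem}\label{strata}
If $\mu$ is $b$-regular, then $\sN_\mu$ is open in $\End_{-1}\times V_0$, and $\sL_\mu$ is irreducible
of dimension $d(\bv)$. Otherwise, $\dim\sL_\mu<d(\bv)$.
\end{lem}

\begin{proof}
The commutator with $x$ maps the linear endomorphisms of $V$ of degree $0$ to those of degree $1$.
Its kernel is $\End_0$, and its cokernel is dual to $\End_{-1}$ under the trace form. Therefore
$$\dim\End_{-1}+\dim V_0-\dim\End_0=d(\bv).$$
The condition $\C[x,y]u=V$ is open, and $\sN_\mu\neq\emptyset$. So it suffices to show that all the
elements of $\End_{-1}$ are nilpotent if and only if $\mu$ is $b$-regular.

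The quotient of $\End_{\C[x]}(V)$ by its radical is $\prod_l\End_\C(B_l)$, where the graded space $B_l$
has one basis vector, of degree $1-r$, for each row $r$ of length $l$. If there are fewer than $b$ such
rows, some degree is missing from $B_l$, and every endomorphism of $B_l$ of degree $-1$ is nilpotent.
If there are at least $b$ of them, then permuting $b$ consecutive ones cyclically, and killing the other
rows, defines an element of $\End_{-1}$ which is not nilpotent.
\end{proof}

For $b$-regular $\mu$, let $Z_\mu$ be the closure of $\sL_\mu$. Each $\sL(\bv)$ is a finite disjoint union
of sets $\sL_\mu$, whence the following corollary.

\begin{cor}\label{components}
Every irreducible closed subset of $\sL(\bv)$ of dimension at least $d(\bv)$ is equal to $Z_\mu$ for a
unique $b$-regular partition $\mu$.
\end{cor}

\subsection{Jordan types as Mullineux conjugates}

For a graded ideal $I$, let $\soc_i(A_I)$ be the space of elements of degree $i$ of $A_I$ killed by $x$
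and $y$. Its inverse image in $\C[x,y]$ is a graded ideal, which we denote by $I^{(i)}$.

\begin{lem}\label{socle}
Let $\mu$ be $b$-regular, $i\in\Z/b\Z$ and $N=N_i(\mu)$. For $I$ in a dense open subset of $Z_\mu$,
we have $\dim\soc_i(A_I)=N$ and $J_x(I^{(i)})=\te_i^{\,N}\mu$.
\end{lem}

\begin{proof}
By Lemma \ref{strata}, we may work in $V$, with $y$ in a dense open subset of $\End_{-1}$.
Call a non-empty row of $\mu$ an \textit{$R$-row} if its last node has residue $i$, and an
\textit{$A$-row} if its last node has residue $i-1$. Let $R_l$ and $A_l$ be the numbers of $R$-rows and
$A$-rows of length at least $l$.

The space $F_l=\ker x\cap x^{l-1}V$ has a basis given by the last nodes of the rows of length at least
$l$, and it is stable under $y$. The socle in degree $i$ is the kernel of $y:(F_1)_i\to(F_1)_{i-1}$.
The matrix entry of this map from an $R$-row to an $A$-row is zero if the $A$-row is the shorter of the
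two. All the other entries can be prescribed arbitrarily, because a cyclic module embeds into any cyclic
module which is at least as long. The generic rank of a matrix with a prescribed pattern of zeros is the
largest size of a matching. By the K\"onig--Hall theorem, for generic $y$ and all $l\geq1$ we get
$$k_l:=\dim\big(\soc_i(V)\cap F_l\big)=\max_{j\geq l}\,(R_j-A_j).$$

Since $\mu$ is $b$-regular, the rows of a given length contain at most one $R$-row and at most one
$A$-row. If they contain both, the $A$-row is immediately below the $R$-row, and these rows have no addable
or removable $i$-node. If they contain only an $R$-row, it is the last row of its length and has a
removable $i$-node. If they contain only an $A$-row, it is the first row of its length and has an addable
$i$-node. Hence $R_j-A_j$ is the number of removable $i$-nodes minus the number of addable $i$-nodes in
the rows of length at least $j$. By the cancellation rule, $k_l$ is the number of normal $i$-nodes in the
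rows of length at least $l$.

In particular, $k_1=N$. Moreover, the rank of $x^{l-1}$ drops by $k_l$ when we pass from $V$ to
$V/\soc_i(V)$. This rank is the number of nodes of the Jordan type lying in the columns $j\geq l$.
The Jordan type of the quotient is thus obtained by removing the normal $i$-nodes of $\mu$.
\end{proof}

\begin{prop}\label{jordan}
Let $\mu$ be $b$-regular. For $I$ in a dense open subset of $Z_\mu$, we have $J_x(I)=\mu$ and
$J_y(I)=M_b(\mu)$.
\end{prop}

\begin{proof}
The first equality holds by definition. Exchanging $x$ and $y$ replaces $(v_i)$ by $(v_{-i})$ and
preserves $d(\bv)$. By Corollary \ref{components}, it maps $Z_\mu$ onto $Z_{\mu^*}$ for some $b$-regular
$\mu^*$, which is the generic value of $J_y$ on $Z_\mu$. We prove that $\mu^*=M_b(\mu)$ by induction on
$|\mu|$.

Suppose that $\mu\neq\emptyset$. The socle of $A_I$ is then non-zero, so Lemma \ref{socle} provides an $i$
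with $N=N_i(\mu)>0$. Apply that lemma both to $(\mu,i)$ and to $(\mu^*,-i)$. We obtain
$N_{-i}(\mu^*)=N$, and a dense open subset $Z^\circ\subset Z_\mu$ on which
\begin{equation}\label{both}
J_x(I^{(i)})=\te_i^{\,N}\mu\qquad\text{and}\qquad J_y(I^{(i)})=\te_{-i}^{\,N}\mu^*.
\end{equation}
The map $I\mapsto I^{(i)}$ is a morphism $Z^\circ\to\sL(\bv')$, where $\bv'$ is obtained by subtracting
$N$ from $v_i$.

Let us bound its fibres. Write $I'=I^{(i)}$, $A'=A_{I'}$ and $\fm=(x,y)$. As $i\pm1\neq i$, we have
$\soc_i(A')=0$. The degree $i$ part of the Koszul complex of $A'$ is
$A'_i\to A'_{i-1}\oplus A'_{i+1}\to A'_i$. If $A'\neq0$, its homology groups are $\soc_i(A')$,
$(I'/\fm I')_i$ and $(A'/\fm A')_i$. Hence
$$g:=\dim(I'/\fm I')_i=\delta_{i,0}+v'_{i-1}+v'_{i+1}-2v'_i,$$
and this formula also holds when $A'=0$. Now $I$ contains $\fm I'$ and agrees with $I'$ outside degree
$i$. It is thus determined by a subspace of codimension $N$ in $(I'/\fm I')_i$, and the fibres have
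dimension at most
$$N(g-N)=d(\bv)-d(\bv').$$

The closure of the image of $Z^\circ$ is therefore irreducible of dimension at least $d(\bv')$.
By Corollary \ref{components} and \eqref{both}, it is the component indexed by $\te_i^{\,N}\mu$, and
$(\te_i^{\,N}\mu)^*=\te_{-i}^{\,N}\mu^*$. The induction hypothesis and Theorem \ref{kleshchev} give
$$\te_{-i}^{\,N}\mu^*=M_b(\te_i^{\,N}\mu)=\te_{-i}^{\,N}M_b(\mu),$$
and we conclude by injectivity of $\te_{-i}$.
\end{proof}

\section{Height functions and their perturbations}\label{heights}

\subsection{The height function of a slope}

Let $K=\C((t))$ and $K_m=\C((t^{1/m}))$. All valuations are normalised by $\val(t)=1$.
For $\rho\in\Pi(n)$, consider the $n$-dimensional $K$-algebra
$$E_\rho=\prod_{r}K_{\rho_r},$$
the product being over the non-zero parts. We equip it with the basis formed by the elements $t^{j/m}$,
$0\leq j<m$, of its factors $K_m$. The valuation of an element of $E_\rho$ is the least valuation of its
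components. For a \textit{slope} $s\in\R$, set
$$D_s(\rho)=\{(\xi,\eta)\in E_\rho^2\mid \val(\xi)\geq-s\ \text{ and }\ \val(\eta)\geq s\}.$$
This space does not change when $s$ varies in a chamber.

The \textit{coordinates} of $P=(\xi,\eta)\in D_s(\rho)$ are the coefficients of the components of $\xi$
and $\eta$. A property holds for \textit{general} $P$ if there is a non-zero polynomial $f$ in finitely
many coordinates such that it holds whenever $f(P)\neq0$. Finitely many such properties can always be
satisfied at once.

For $\la\in\Pi(n)$, let $\Delta_\la(P)\in K$ be the determinant of the $n$ elements
$\xi^{c-1}\eta^{r-1}$, $(r,c)\in\la$, taken in some fixed order. Its valuation is bounded below on
$D_s(\rho)$, and each of its coefficients is a polynomial in finitely many coordinates of $P$.

\begin{defi}\label{defheight}
The \textit{height function} $h_{\rho,s}:\Pi(n)\to\R\cup\{\infty\}$ is given by
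$$h_{\rho,s}(\la)=\delta_{\rho,s}(\la)+s\cont(\la),\qquad\text{where}\quad
\delta_{\rho,s}(\la)=\min_{P\in D_s(\rho)}\val\Delta_\la(P)\in\Z\cup\{\infty\}.$$
A \textit{minimiser} of $h_{\rho,s}$ is a partition at which it takes its least value.
\end{defi}

For general $P$, we have $\val\Delta_\la(P)=\delta_{\rho,s}(\la)$ for all $\la$.
The \'etale algebra $E_\rho$ has a primitive element, and we may take for $\xi$ its product with a high
power of $t$. Hence $\delta_{\rho,s}((n))<\infty$, and a general $P$ generates the $K$-algebra $E_\rho$.

\begin{exa}\label{exaheight}
Take $\rho=(3)$ and $1/3<s<2/3$, so that $\val(\xi)\geq-1/3$ and $\val(\eta)\geq2/3$. One finds
$$h_{\rho,s}((3))=3s-2,\qquad h_{\rho,s}((2,1))=0,\qquad h_{\rho,s}((1^3))=1-3s.$$
The minimiser is $(3)$ for $s<1/2$, and $(1^3)=M_2((3))'$ for $s>1/2$. On the wall $s=1/2$, both are
minimisers.
\end{exa}

\subsection{Reduction at a rational slope}\label{reduction}

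Let $s=a/b$, with $b\geq1$ arbitrary. Set $L=\C((\tau))$ with $\tau^b=t$, and $\cO=\C[[\tau]]$.
Suppose that $P=(\xi,\eta)\in D_s(\rho)$ generates $E_\rho$, and put
$$X=\tau^a\xi,\qquad Y=\tau^{-a}\eta,\qquad A(P)=\cO[X,Y]\subset L\otimes_KE_\rho.$$
The algebra $L\otimes_KE_\rho$ is a product of fields, in each of which $X$ and $Y$ have non-negative
valuation. So $X$ and $Y$ are integral over $\cO$, and $A(P)$ is a free $\cO$-module of rank $n$.

\begin{defi}
The \textit{reduction} $I_s(P)\in\sH_n$ is the kernel of the surjection $\C[x,y]\to A(P)/\tau A(P)$
given by $x\mapsto X$ and $y\mapsto Y$.
\end{defi}

If $\val(\xi)>-s$, the powers of $X$ tend to $0$, so they eventually lie in $\tau A(P)$, and $x$ is
nilpotent modulo $I_s(P)$. The same holds for $y$ if $\val(\eta)>s$.

\begin{lem}\label{minima}
The set $\sS(I_s(P))$ consists of the $\la\in\Pi(n)$ for which $\val\Delta_\la(P)+s\cont(\la)$ is
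minimal.
\end{lem}

\begin{proof}
Evaluate the monomials of $\la$ at $(X,Y)$, and take their determinant in an $\cO$-basis of $A(P)$.
It equals $\tau^{a\cont(\la)}\Delta_\la(P)$, up to a non-zero factor independent of $\la$.
It belongs to $\cO$, and it is a unit exactly when $\la\in\sS(I_s(P))$. The latter set is not empty.
\end{proof}

We now move the slope away from $s$. For all small $\eps>0$, we have
$D_{s\pm\eps}(\rho)=D_s^\pm(\rho)$, where
$$\begin{aligned}
D_s^-(\rho)&=\{(\xi,\eta)\in D_s(\rho)\mid\val(\xi)>-s\},\\
D_s^+(\rho)&=\{(\xi,\eta)\in D_s(\rho)\mid\val(\eta)>s\}.
\end{aligned}$$
The next lemma plays the role of the perturbation argument of \cite[Sections 5 and 6]{Gerber2014}.

\begin{lem}\label{perturbation}
For all sufficiently small $\eps>0$, the following hold.
\begin{enumerate}
\item The function $h_{\rho,s-\eps}$ has a unique minimiser, which equals $J_x(I_s(P))$ for general
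$P\in D_s^-(\rho)$.
\item The function $h_{\rho,s+\eps}$ has a unique minimiser, which equals $J_y(I_s(P))'$ for general
$P\in D_s^+(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
For general $P\in D_s^\pm(\rho)$ and all $\la$, we have
$$h_{\rho,s\pm\eps}(\la)=\big(\val\Delta_\la(P)+s\cont(\la)\big)\pm\eps\cont(\la).$$
A small perturbation does not reverse a strict inequality between the bracketed terms.
By Lemma \ref{minima}, the minimisers of $h_{\rho,s-\eps}$ are thus the elements of $\sS(I_s(P))$ at
which $\cont$ is largest, and those of $h_{\rho,s+\eps}$ are the ones at which it is smallest.
In the first case $x$ is nilpotent modulo $I_s(P)$, and in the second case $y$ is.
It remains to apply Lemma \ref{extremal} and \eqref{content}.
\end{proof}

\section{Wall-crossing for class regular partitions}\label{classregular}

In this section, $s=a/b$ with $b\geq2$, and $\si$ is a $b$-class regular partition of some integer $n$.
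We abbreviate $E=E_\si$, $E_L=L\otimes_KE$ and $D=D_s(\si)$. If $b$ does not divide $m$, no element of
$K_m$ has valuation $\pm s$. Therefore
\begin{equation}\label{samedisc}
D=D_s^-(\si)=D_s^+(\si).
\end{equation}
The minimisers on the two sides of $s$ are thus read off from one and the same ideal $I_s(P)$.
We will see that these ideals fill a dense subset of one of the components $Z_\mu$.

Let $\ze\in\Gamma$ act on $E_L$ by $\tau\mapsto\ze\tau$, and on $\cO[x,y]$ by
\begin{equation}\label{action}
\tau\mapsto\ze\tau,\qquad x\mapsto\ze^ax,\qquad y\mapsto\ze^{-a}y.
\end{equation}
The surjection $\cO[x,y]\to A(P)$ is equivariant. As $a$ is prime to $b$, the ideal $I_s(P)$ is graded.
By \eqref{samedisc}, it belongs to some $\sL(\bv)$.

\subsection{The reduction map}

Choose a minimiser $\la$ of $h_{\si,s}$, and let $f(P)$ be the coefficient of
$t^{\delta_{\si,s}(\la)}$ in $\Delta_\la(P)$. This is a non-zero polynomial. Set
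$D^\circ=\{P\in D\mid f(P)\neq0\}$, and let $B$ be the polynomial ring in all the coordinates of $D$, with
$f$ inverted. For $P\in D^\circ$, Lemma \ref{minima} shows that $I_s(P)\in U_\la$. So the monomials of $\la$
give an $\cO$-basis of $A(P)$, and $A(P)$ defines an arc $\gamma_P:\mathrm{Spec}\,\cO\to U_\la$.

\begin{lem}\label{universal}
There is an algebra homomorphism $\C[U_\la]\to B[[\tau]]$ whose specialisation at each $P\in D^\circ$
is $\gamma_P$.
\end{lem}

\begin{proof}
Let $(\xi,\eta)$ be the pair in $\prod_rB((t^{1/\si_r}))$ whose coefficients are the coordinate
functions. Its determinant $\Delta_\la$ has leading coefficient $f$, and is thus invertible in $B((t))$.
Hence $(\tau^a\xi,\tau^{-a}\eta)$ defines a $B((\tau))$-point of $U_\la$, that is, a homomorphism
$\C[U_\la]\to B((\tau))$. Its specialisation at any $P\in D^\circ$ is $\gamma_P$, and so takes values in
$\cO$. An element of $B$ which vanishes on $D^\circ$ is zero. Therefore no negative power of $\tau$ occurs.
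\end{proof}

Set $\tau=0$ in this homomorphism. Since $\C[U_\la]$ is finitely generated, we see that
$$\Phi:D^\circ\longrightarrow U_\la,\qquad P\longmapsto I_s(P)$$
depends on finitely many coordinates only, and is a morphism on the open set $f\neq0$ of the
corresponding affine space. The closure $Z$ of its image is irreducible, and is therefore contained in a
single $\sL(\bv)$.

\subsection{The dimension of the image}

\begin{lem}\label{coisotropic}
Let $P\in D^\circ$ and $I=I_s(P)$. The image of the differential $d\Phi_P:D\to T_I\sH(\bv)$ contains its
own orthogonal with respect to $\omega$. Consequently, $\dim Z\geq d(\bv)$.
\end{lem}

\begin{proof}
Let $T=\gamma_P^*T\sH_n$. This is a free $\cO$-module, the form $\omega$ takes values in $\cO$ on it, and
$T/\tau T=T_I\sH_n$. The elements of $T$ are the extensions of $\gamma_P$ to $\cO[z]/(z^2)$.

The generic point of $\gamma_P$ is the subscheme $\mathrm{Spec}\,E_L$ of the plane over $L$.
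Over an algebraic closure of $L$, it consists of $n$ distinct points, and a tangent vector is a
first-order motion of these points. Hence $L\otimes_\cO T=E_L^2$, where the pair $(\hat\al,\hat\be)$
corresponds to the kernel of
\begin{equation}\label{deformation}
x\mapsto X+z\hat\al,\qquad y\mapsto Y+z\hat\be.
\end{equation}
By Theorem \ref{facts}, the symplectic form is given by
$$\omega\big((\hat\al,\hat\be),(\hat\al_1,\hat\be_1)\big)
=\Tr_{E_L/L}(\hat\al\hat\be_1-\hat\be\hat\al_1).$$

The arc $\gamma_P$ is equivariant for \eqref{action}, so $\Gamma$ acts semilinearly on $T$.
The fixed space in $T/\tau T$ is $T_I\sH(\bv)$, again because $a$ is prime to $b$.
A pair $(\hat\al,\hat\be)$ is fixed if and only if \eqref{deformation} is equivariant.
This means that it has the form
$$\hat Q=(\tau^a\al,\tau^{-a}\be)\qquad\text{for some } Q=(\al,\be)\in E^2.$$
If $Q\in D$, then $P+zQ$ defines a homomorphism $B\to\C[z]/(z^2)$. Composing it with the homomorphism
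constructed in Lemma \ref{universal}, we get an element of $T$, which is $\hat Q$. Thus
\begin{equation}\label{inclusion}
\hat Q\in T\quad\text{and}\quad \hat Q\bmod\tau T=d\Phi_P(Q)\qquad\text{for all }Q\in D.
\end{equation}

Now let $u\in T_I\sH(\bv)$ be orthogonal to the image of $d\Phi_P$. By averaging over $\Gamma$, we can lift
$u$ to a fixed element of $T$. We write it as $\hat Q$, with $Q=(\al,\be)\in E^2$.
By \eqref{inclusion}, for all $Q_1=(\al_1,\be_1)\in D$ we have
\begin{equation}\label{trace}
\Tr_{E/K}(\al\be_1-\be\al_1)=\omega(\hat Q,\hat Q_1)\in\tau\cO.
\end{equation}
Suppose that the component of $\al$ in some factor $K_m$ has valuation $e<-s$ and leading coefficient
$c$. Let $\be_1$ be equal to $t^{-e}$ in this factor and to $0$ in the others. Then $(0,\be_1)\in D$, and
$\Tr_{E/K}(\al\be_1)$ has constant term $mc\neq0$. This contradicts \eqref{trace}.
Hence $\val(\al)\geq-s$, and in the same way $\val(\be)\geq s$. So $Q\in D$, and $u=d\Phi_P(Q)$ by
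\eqref{inclusion}.

The symplectic space $T_I\sH(\bv)$ has dimension $2d(\bv)$, so $d\Phi_P$ has rank at least $d(\bv)$.
This holds for every $P\in D^\circ$, whence $\dim Z\geq d(\bv)$.
\end{proof}

\begin{prop}\label{regularcase}
There is a $b$-regular partition $\mu_s(\si)$ of $|\si|$ such that, for general $P\in D_s(\si)$,
$$J_x(I_s(P))=\mu_s(\si)\qquad\text{and}\qquad J_y(I_s(P))=M_b(\mu_s(\si)).$$
\end{prop}

\begin{proof}
By Lemma \ref{coisotropic} and Corollary \ref{components}, we have $Z=Z_\mu$ for a $b$-regular partition
$\mu$. The image of $\Phi$ is dense in $Z_\mu$. Hence a general $P$ is mapped into the open subset given by
Proposition \ref{jordan}.
\end{proof}

For every rational $s$, including the integers, we set $\mu_s(\emptyset)=\emptyset$.

\begin{exa}
Take $\si=(5)$ and $s=1/4$. Then $E_L=K_{20}$, and for general $P$ the elements $X$, $Y$ and $\tau$ have
valuations $1/20$, $3/20$ and $5/20$. So $A(P)/\tau A(P)=\C[x]/(x^5)$, and $y$ acts as $x^3$ times a unit.
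The two Jordan types are $(5)$ and $(2^2,1)=M_4((5))$.
\end{exa}

\section{Wall-crossing for arbitrary partitions}\label{arbitrary}

It remains to take into account the parts divisible by $b$. They behave quite differently: in the
reduction they give points away from the origin, and so they split off.

\begin{prop}\label{generalcase}
Let $s=a/b$ with $b\geq1$, and let $\rho=\si\cup b\nu$, where $\si$ is $b$-class regular.
Put $\mu=\mu_s(\si)$. For all sufficiently small $\eps>0$,
\begin{enumerate}
\item the unique minimiser of $h_{\rho,s-\eps}$ is $\mu\cup\nu^{[b]}$;
\item the unique minimiser of $h_{\rho,s+\eps}$ is $\big(M_b(\mu)\cup\nu^{[b]}\big)'$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $m_r=b\nu_r$, so that $E_\rho=E_\si\times\prod_rK_{m_r}$. Let $P\in D_s^-(\rho)$, with components
$P_\si$ and $(\xi_r,\eta_r)$. Let $c_r$ be the coefficient of $t^s$ in $\eta_r$. In view of
\eqref{samedisc}, a general $P$ has the following properties:
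\begin{itemize}
\item $P$ generates $E_\rho$, and $J_x(I_s(P_\si))=\mu$;
\item the numbers $c_r^b$ are non-zero and pairwise distinct;
\item $\val(\xi_r)=-s+1/m_r$ for all $r$.
\end{itemize}

As $b$ divides $m_r$, we have $L\otimes_KK_{m_r}=\prod_{\ze\in\Gamma}F_{r,\ze}$. Here $F_{r,\ze}$ is the field
$K_{m_r}$, in which $\tau$ is sent to $\ze t^{1/b}$. The element $Y$ has constant term $\ze^{-a}c_r$ in
$F_{r,\ze}$, whereas it has positive valuation in $L\otimes_KE_\si$. The numbers $0$ and $\ze^{-a}c_r$ are
pairwise distinct. So the characteristic polynomials of $Y$ on $L\otimes_KE_\si$ and on the various
$F_{r,\ze}$, which are monic with coefficients in $\cO$, are pairwise coprime modulo $\tau$.
By the Chinese remainder theorem, $\cO[Y]$ contains the corresponding idempotents. Therefore
$$A(P)=A(P_\si)\times\prod_{r,\ze}A_{r,\ze},$$
where $A_{r,\ze}$ is the image of $A(P)$ in $F_{r,\ze}$.

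The extension $F_{r,\ze}/L$ is totally ramified of degree $\nu_r$. The image of $X$ has valuation $1/m_r$,
so it is a uniformiser, and it generates the ring of integers over $\cO$. Hence $A_{r,\ze}$ is this ring
of integers, and $A_{r,\ze}/\tau A_{r,\ze}=\C[x]/(x^{\nu_r})$. There are $b$ such factors for each $r$.
It follows that
$$J_x(I_s(P))=\mu\cup\nu^{[b]},$$
and Lemma \ref{perturbation} gives the first assertion.

For general $P\in D_s^+(\rho)$, the same argument applies with the roles of $X$ and $Y$ exchanged.
By Proposition \ref{regularcase}, it yields
$$J_y(I_s(P))=J_y(I_s(P_\si))\cup\nu^{[b]}=M_b(\mu)\cup\nu^{[b]}.$$
Lemma \ref{perturbation} then gives the second assertion.
\end{proof}

\begin{cor}\label{chambers}
Let $\rho\in\Pi(n)$ and let $\cC$ be a chamber. There is a partition $\varphi_\cC(\rho)\in\Pi(n)$ which is
the unique minimiser of $h_{\rho,s}$ for every $s\in\cC$.
\end{cor}

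\begin{proof}
On $\cC$, each function $s\mapsto h_{\rho,s}(\la)$ is either infinite or affine with integer coefficients.
Their minimum is piecewise affine, and can change slope only at rational points. A rational point
$a/b\in\cC$ satisfies $b>n$. There we have $\nu=\emptyset$ in Proposition \ref{generalcase}, and
$M_b(\mu)'=\mu$ by \eqref{largeb}. So the minimiser is the same on both sides of $a/b$, and the minimum is
affine on the whole of $\cC$.

An affine function which lies above this minimum and meets it at a point of the open interval $\cC$ is
equal to it. Hence the set of minimisers does not depend on $s\in\cC$. By Proposition \ref{generalcase}, it
has exactly one element.
\end{proof}

\begin{rem}
The slopes lying in a chamber are the analogues of the regular weight sequences of \cite{Gerber2014}:
they give a well-defined labelling. On a wall this can fail, as Example \ref{exaheight} shows, just as it
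does for the singular weight sequences.
\end{rem}

We can now answer the question raised in the introduction.

\begin{thm}\label{intertwining}
The maps $\varphi_\cC:\Pi(n)\to\Pi(n)$ are bijections, with the following properties.
\begin{itemize}
\item If $\cC^-$ and $\cC^+$ are the chambers to the left and to the right of a wall with denominator $b$,
then
$$\irr_b\circ\,\varphi_{\cC^-}=\dv_b\qquad\text{and}\qquad
W_b\circ\varphi_{\cC^-}=\varphi_{\cC^+}\circ\tW_b.$$
\item For all $\rho\in\Pi(n)$, we have $\varphi_{\cC_1}(\rho)=\rho'$ and $\varphi_{\cC_p}(\rho)=\rho$.
\end{itemize}
\end{thm}

\begin{proof}
Let $s$ be the wall. Write $\rho=\si\cup b\nu$ with $\si$ $b$-class regular, and let $\mu=\mu_s(\si)$.
By Proposition \ref{generalcase}, we have $\varphi_{\cC^-}(\rho)=\mu\cup\nu^{[b]}$. Since $\mu$ is
$b$-regular, the irregular part of this partition is $\nu$. Now $\mu$ does not depend on $\nu$, so the same
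proposition, applied to $\tW_b(\rho)=\si\cup b(\nu')$, gives
$$\varphi_{\cC^+}(\tW_b(\rho))=\Big(M_b(\mu)\cup(\nu')^{[b]}\Big)'=W_b(\varphi_{\cC^-}(\rho)).$$
At the walls $0$ and $1$, we have $b=1$, $\si=\emptyset$ and $\nu=\rho$, which gives the second property.
Finally, $\varphi_{\cC_1}$ and all the maps $W_b$ and $\tW_b$ are bijective. Crossing the walls one at a
time, we see that every $\varphi_\cC$ is bijective.
\end{proof}

\begin{thm}\label{main}
Let $\la\in\Pi(n)$, and let $\la^{(k)}$ and $\rho^{(k)}$ be as in Section \ref{wallcrossing}. Then
$$\la^{(k)}=\varphi_{\cC_k}(\rho^{(k)})\qquad\text{and}\qquad
\irr_{b_k}(\la^{(k)})=\dv_{b_k}(\rho^{(k)})\qquad\text{for all }1\leq k\leq p.$$
In particular, Conjecture \ref{conjecture} holds, and $\la^{(p)}=\rho^{(p)}$.
\end{thm}

\begin{proof}
We have $\varphi_{\cC_1}(\rho^{(1)})=(\la')'=\la^{(1)}$. The first equality follows by induction on $k$ from
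Theorem \ref{intertwining}, which then also gives the other assertions.
\end{proof}

We close with two consequences. The first one expresses a single Mullineux involution as the passage
between two bijections of Glaisher type.

\begin{cor}
Let $s=a/b$ with $b\geq2$. The map $\mu_s$ is a size-preserving bijection from the $b$-class regular
partitions to the $b$-regular partitions, and $M_b\circ\mu_s=\mu_{-s}$.
\end{cor}

\begin{proof}
Fix $n$, and let $\cC$ be the chamber containing $s-\eps$ for small $\eps>0$.
By Proposition \ref{generalcase}, the partition $\varphi_\cC(\rho)$ is $b$-regular if and only if $\rho$ is
$b$-class regular, in which case it equals $\mu_s(\rho)$. So $\mu_s$ is bijective because $\varphi_\cC$ is.
Exchanging $\xi$ and $\eta$ maps $D_s(\si)$ onto $D_{-s}(\si)$, and exchanges $X$ and $Y$. The formula
therefore follows from Proposition \ref{regularcase}.
\end{proof}

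The second one is a closed formula for certain trajectories. For $\rho=(1^n)$ and $0<s<1$, we have
$\val(\xi)\geq0$ and $\val(\eta)\geq1$. Distinct monomials being linearly independent functions on $\C^2$,
we get
$$h_{\rho,s}(\la)=\sum_{(r,c)\in\la}\big(s(c-1)+(1-s)(r-1)\big).$$
The trajectory of $(n)$ thus consists of the $n$ nodes for which $s(c-1)+(1-s)(r-1)$ is smallest.
This is the case studied in \cite{DimakisYue2019} and \cite{Dobrovolska}. The opposite case is as follows.

\begin{cor}
Let $s\in\cC_k$ be irrational, and write $ns=q+\theta$ with $q\in\Z$ and $0<\theta<1$. Give the monomial
$x^iy^j$ the weight $\theta i+(1-\theta)j$ and the colour $(q+1)j-qi\bmod n$. Then the monomials of
$\varphi_{\cC_k}((n))$ are the lightest monomials of each of the $n$ colours. If $n$ is prime, this
partition is the $k$-th term $\la^{(k)}$ of the trajectory of $\la=(1^n)$.
\end{cor}

\begin{proof}
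Every colour occurs among the powers of $xy$, and distinct monomials have distinct weights. Weights and
colours are additive, so a divisor of a lightest monomial is again lightest in its colour. The lightest
monomials are therefore those of a partition $\kappa\in\Pi(n)$. Let $w$ be their total weight.

Put $e(i,j)=(q+1)j-qi$, so that the weight of $x^iy^j$ is $e(i,j)+ns(i-j)$. For $(\xi,\eta)\in D_s((n))$,
the series $\xi^i\eta^j$ involves only the powers $t^{e(i+l,j+l)/n}$ with $l\geq0$. The determinant of
$t^{e_1/n},\dots,t^{e_n/n}$ vanishes unless the $e_j$ are distinct modulo $n$, and it then has valuation
$\sum_je_j/n-(n-1)/2$. Expanding $\Delta_\la$ by multilinearity, we obtain
$$h_{(n),s}(\la)\geq \frac wn-\frac{n-1}{2}\qquad\text{for all }\la\in\Pi(n).$$
The pair $(t^{-q/n},t^{(q+1)/n})$ shows that equality holds for $\la=\kappa$. Hence $\kappa$ is the
minimiser. If $n$ is prime, then $\tW_b$ fixes $(n)$ for $2\leq b\leq n$, and the last assertion follows
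from Theorem \ref{main}.
\end{proof}

\begin{exa}
For $n=7$, the first walls are $1/7$, $1/6$, $1/5$ and $1/4$, and the trajectory of $(1^7)$ begins with
$$(1^7)\xrightarrow{\ W_7\ }(7)\xrightarrow{\ W_6\ }(5,2)\xrightarrow{\ W_5\ }(3,2^2)
\xrightarrow{\ W_4\ }(1^7).$$
In the chamber $(1/5,1/4)$, we have $q=1$ and we may take $\theta$ close to $3/5$. The lightest monomials
of the colours $0,1,\dots,6$ are $1$, $xy$, $y$, $xy^2$, $y^2$, $x^2$ and $x$. These are indeed the
monomials of $(3,2^2)$.
\end{exa}

\end{document}
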